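\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}_0}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Boolean prime ideal theorem, random reals, and Vitali sets\footnote{2020 AMS subject classification 03E25, 03E35. Keywords: Boolean Prime Ideal Theorem, Axiom of Dependent Choices, intersection model, measure algebra}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I give a short proof of Zapletal's theorem that ZF+DC+BPI does not prove the existence of a Vitali set. The proof uses random reals, and replaces ultrafilter preservation with averaging over a group.
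\end{abstract}

\section{Introduction}

The Boolean Prime Ideal theorem (BPI) asserts that ultrafilters exist on all nontrivial Boolean algebras. Halpern and L\'evy \cite{HL} proved that it is strictly weaker than the Axiom of Choice, and Pincus \cite{Pincus} obtained the same conclusion in the presence of the Axiom of Dependent Choices (DC); see \cite{Z} for a discussion of that result and of later work by Ransom. Di Prisco and Todorcevic \cite{DT1,DT2} showed, using large cardinals, that a nonprincipal ultrafilter on $\omega$ does not yield a Vitali set. Kowalczyk and Zapletal \cite{KZ} extended this, from an inaccessible cardinal, to a large fragment of BPI, and conjectured that it holds for BPI itself. Zapletal \cite{Z} then proved the conjecture without large cardinals. The purpose of this paper is to give a simpler proof of his theorem.

\begin{theorem}
\label{main}
\textnormal{\cite{Z}} The theory ZF+DC+BPI+``no Vitali set exists'' is consistent relative to ZFC.
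\end{theorem}

\noindent The model in \cite{Z} is the intersection of a descending sequence of generic extensions, and BPI holds there because a ground model ultrafilter on $\omega$ is preserved. To arrange this, Zapletal assumes CH and forces with a countable support product of $\E$-forcings. The preservation theorem, whose proof is outlined in \cite{Z}, combines fusion, continuous reading of names, the theorem that such products add no independent reals, and Mathias's results on Ramsey ultrafilters and analytic sets.

I keep the intersection model and dispense with the preservation theorem. It is enough to have an ultrafilter whose \emph{name} is invariant under a suitable group, and on a measure algebra such a name can be produced by taking averages. The measure also rules out Vitali sets, through Bessel's inequality. No Ramsey theory, descriptive set theory, fusion, $\Delta$-systems, or cardinal arithmetic is involved, and only textbook facts about forcing, inner models, and measure algebras are quoted without proof. The model can be described in a few lines.

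\begin{definition}
Two points of $2^\omega$ are \emph{$\E$-equivalent} if they differ at only finitely many entries. A \emph{Vitali set} is a transversal of $\E$.
\end{definition}

\noindent This is the convention of \cite{Z}. Transversals of $\mathbb{R}/\mathbb{Q}$ are excluded as well; see the end of Section~\ref{conclusion}.

\begin{definition}
\label{flips}
The \emph{flip group} consists of the finite subsets of $\omega_1\times\omega$, with the operation of symmetric difference. A flip $\gamma$ acts on $2^{\omega_1\times\omega}$ by changing the entries listed in $\gamma$. This induces an action on the measure algebra of $2^{\omega_1\times\omega}$ with the usual product measure.
\end{definition}

\noindent Over any model $V$ of ZFC, I enlarge this measure algebra, together with the action, to a measure algebra $\B$ with an invariant name for a nonprincipal ultrafilter on $\omega$. Let $\B_n$ consist of the elements of $\B$ fixed by all flips $\gamma\subset\omega_1\times n$, and let $G\subset\B$ be generic. The model for Theorem~\ref{main} is $\bigcap_nV[G\cap\B_n]$.

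The arguments of Section~\ref{intersection} are due to Larson and Zapletal \cite{LZ} and Zapletal \cite{Z}, and are included for completeness. The contribution of this paper is in Sections~\ref{invariant} and~\ref{conclusion}, where several older ideas appear. The passage between names for ultrafilters and ground model measures is familiar from random forcing \cite{Solovay,BC}. Random reals were used to build choiceless models with finitely additive measures by Pincus and Solovay \cite{PS}. The last step is a variation on the folklore argument that the infinite hat puzzle (see \cite{HT}) has no measurable winning strategy.

The notation follows \cite{Jech}. I write $\|\phi\|$ for the Boolean value of $\phi$ and $\tau/G$ for the value of a name $\tau$. As usual, $V$ is regarded as a class in its generic extensions; the reader may take $V=L$.

\section{General facts on intersection models}
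\label{intersection}

\begin{definition}
\label{model}
In a model $V$ of ZFC, let $\B_0$ be a complete Boolean algebra and let $\B_0\supseteq\B_1\supseteq\dots$ be a sequence of complete subalgebras. Given a generic filter $G\subset\B_0$, put $M_n=V[G\cap\B_n]$. The \emph{intersection model} is $M=\bigcap_nM_n$.
\end{definition}

\noindent This notation is fixed throughout the section. The model $M_m$ contains the sequence $\langle G\cap\B_n\colon n\geq m\rangle$, so it can evaluate $\B_n$-names uniformly in $n\geq m$. All proofs in this section rest on this observation.

\begin{proposition}
\label{zf}
\textnormal{\cite[Theorem 4.2.9]{LZ}} $M$ satisfies ZF.
\end{proposition}

\begin{proof}
By \cite[Theorem 13.9]{Jech}, a transitive class satisfies ZF if it is closed under the G\"odel operations and each of its subsets is included in one of its elements. Transitivity and closure pass from the models $M_n$ to $M$. For every $m$, $M=\bigcap_{n\geq m}M_n$ is a class of $M_m$. Hence, for every ordinal $\lambda$, the set of elements of $M$ of rank below $\lambda$ lies in every $M_m$, and so in $M$. This gives the last requirement.
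\end{proof}

\begin{proposition}
\label{orders}
Every set $X\in M$ has a sequence of well-orderings $\langle <_n\colon n\in\omega\rangle$ such that $\langle <_n\colon n\geq m\rangle\in M_m$ for all $m$.
\end{proposition}

\begin{proof}
Each $M_n$ satisfies AC. Thus a sufficiently long rank initial segment of $V$ contains, for each $n$, a $\B_n$-name whose value is a well-ordering of $X$. Well-order this segment in $V$, and let $<_n$ be the value of the first such $\B_n$-name. For $n\geq m$, this definition can be carried out in $M_m$.
\end{proof}

\begin{proposition}
\label{dc}
\textnormal{\cite{LZ,Z}} $M$ satisfies DC.
\end{proposition}

\begin{proof}
Let $R\in M$ be a relation on a set $X\in M$ such that $\forall x\in X\ \exists y\in X\ x\mathrel{R}y$, and let $x_0\in X$. With the well-orderings of Proposition~\ref{orders}, let $x_{n+1}$ be the $<_n$-least $y$ such that $x_n\mathrel{R}y$. The model $M_m$ contains $\langle x_n\colon n\leq m\rangle$ and can perform the rest of the recursion. Therefore $\langle x_n\colon n\in\omega\rangle\in M$.
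\end{proof}

\noindent The next proposition appears in \cite{Z} for ultrafilters generated by a ground model ultrafilter. The same proof works under a weaker assumption.

\begin{proposition}
\label{bpi}
Suppose that in $V[G]$ there is a nonprincipal ultrafilter $U$ on $\omega$ such that $U\cap M_m\in M_m$ for all $m$. Then $M$ satisfies BPI.
\end{proposition}

\begin{proof}
Let $C\in M$ be a nontrivial Boolean algebra, and apply Proposition~\ref{orders} to it. Go through $C$ in the order $<_n$, accepting an element whenever this keeps all finite meets of accepted elements nonzero. The accepted elements form an ultrafilter $F_n$, and $\langle F_n\colon n\geq m\rangle\in M_m$ for all $m$. The limit $F=\{b\in C\colon\{n\colon b\in F_n\}\in U\}$ is an ultrafilter on $C$ too. Since $U$ is nonprincipal, for every $m$,
\[
F=\{b\in C\colon \{n\geq m\colon b\in F_n\}\in U\cap M_m\}\in M_m.
\]
Thus $F\in M$.
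\end{proof}

\section{General theorems on invariant names}
\label{invariant}

This section takes place in ZFC. Fix an amenable group $\Gamma$ and an invariant mean on it. This is a positive linear functional $f\mapsto\int f(\gamma)\,d\gamma$ on the bounded real functions on $\Gamma$, such that $\int 1\,d\gamma=1$ and $\int f(\delta\gamma)\,d\gamma=\int f(\gamma)\,d\gamma$ for all $\delta\in\Gamma$.

\begin{definition}
A \emph{probability algebra} is a complete Boolean algebra with a strictly positive, countably additive probability measure, always denoted by $\mu$. A \emph{$\Gamma$-algebra} is a probability algebra with an action of $\Gamma$ by measure preserving automorphisms. An \emph{enlargement} of a $\Gamma$-algebra $\A$ is a $\Gamma$-algebra which contains $\A$ as a subalgebra and induces the given measure and action on it.
\end{definition}

\noindent A probability algebra is c.c.c., and it is complete in the metric $\mu(a\sd b)$ \cite[Sections 322, 323]{Fremlin}. An antichain is maximal exactly when its measures sum to $1$, so $\A$ is a complete subalgebra of each of its enlargements. I need the standard completion of a finitely additive measure, obtained by factoring out the null elements and completing the metric.

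\begin{fact}
\label{completion}
\textnormal{\cite[Section 392]{Fremlin}} For every Boolean algebra $C$ with a finitely additive probability measure, there are a probability algebra $\hat C$ and a measure preserving Boolean homomorphism $\pi\colon C\to\hat C$ with metrically dense range.
\end{fact}

\noindent If $\Gamma$ acts on $C$ by measure preserving automorphisms, the action descends to an isometric action on the range of $\pi$ and extends to $\hat C$ by continuity. Then $\hat C$ is a $\Gamma$-algebra and $\pi$ is equivariant.

The action of $\Gamma$ on a $\Gamma$-algebra extends to names in the usual way, so that $\|\phi(\gamma\sigma,\gamma\tau)\|=\gamma\|\phi(\sigma,\tau)\|$. Call a name $\tau$ \emph{invariant} if $\|\gamma\tau=\tau\|=1$ for all $\gamma\in\Gamma$. Such a name stays invariant in every enlargement. A \emph{free filter} is a proper filter on $\omega$ containing all cofinite sets. It \emph{decides} a subset of $\omega$ if it contains that set or its complement. The following is the main step of the paper.

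\begin{proposition}
\label{step}
Let $\A$ be a $\Gamma$-algebra and $\dot F$ an invariant $\A$-name for a free filter. There are an enlargement $\A'$ of $\A$ and an invariant $\A'$-name for a free filter which includes $\dot F$ and decides all subsets of $\omega$ in the $\A$-extension.
\end{proposition}

\begin{proof}
Let $C=\A^\omega$, with coordinatewise Boolean operations and action. For $a\in\A$, let $\bar a\in C$ be the constant sequence with value $a$. For $x\in C$, let $\dot x$ be the name $\{\langle\check k,x(k)\rangle\colon k\in\omega\}$. Every subset of $\omega$ in the $\A$-extension is the value of such a name, the operations of $C$ correspond to the set operations on the values, and the name associated with $\gamma x$ is $\gamma\dot x$.

Choose any $\A$-name $\dot W$ for an ultrafilter on $\omega$ extending $\dot F$. Since $\dot F$ is invariant, every $\gamma\dot W$ is also a name for an ultrafilter extending $\dot F$. Thus the maps $h_\gamma(x)=\|\dot x\in\gamma\dot W\|$ are Boolean homomorphisms from $C$ to $\A$, and
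\begin{enumerate}
\item[(i)] $h_{\delta\gamma}(\delta x)=\delta h_\gamma(x)$;
\item[(ii)] $h_\gamma(\bar a)=a$;
\item[(iii)] $\|\dot x\in\dot F\|\leq h_\gamma(x)$.
\end{enumerate}
Define a finitely additive probability measure on $C$ by
\[
\nu(x)=\int\mu(h_\gamma(x))\,d\gamma.
\]
By (i), $\nu(\delta x)=\int\mu(h_{\delta\gamma}(\delta x))\,d\gamma=\nu(x)$. So Fact~\ref{completion} gives a $\Gamma$-algebra $\A'$ and an equivariant, measure preserving homomorphism $\pi\colon C\to\A'$. By (ii), $\nu(\bar a)=\mu(a)$, so identifying $a$ with $\pi(\bar a)$ makes $\A'$ an enlargement of $\A$. If $a=\|\dot x\in\dot F\|$, then (ii) and (iii) give $h_\gamma(\bar a\wedge\neg x)=0$ for all $\gamma$, so $\nu(\bar a\wedge\neg x)=0$. In other words,
\begin{equation}
\|\dot x\in\dot F\|\leq\pi(x)\quad\text{for all }x\in C.\tag{$*$}
\end{equation}

The $\A'$-name $\dot H=\{\langle\dot x,\pi(x)\rangle\colon x\in C\}$ is invariant because $\pi$ is equivariant. For a generic filter $G\subset\A'$, its value is $H=\{\dot x/G\colon\pi(x)\in G\}$. As $\pi$ is a homomorphism, $H$ is closed under finite intersections, and contains $\dot x/G$ or its complement for every $x\in C$. By $(*)$, $H$ includes $\dot F/G$. Finally, $\emptyset\notin H$: if $\dot x/G=\emptyset$, then the name associated with $\neg x$ has value $\omega\in\dot F/G$, so $\pi(\neg x)\in G$ by $(*)$, and $\pi(x)\notin G$. Therefore a name for the filter generated by $\dot H$ is as required.
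\end{proof}

\noindent The enlargement may add new subsets of $\omega$, so the step must be repeated.

\begin{proposition}
\label{ultrafilter}
Every $\Gamma$-algebra $\A$ has an enlargement with an invariant name for a nonprincipal ultrafilter on $\omega$.
\end{proposition}

\begin{proof}
By recursion on $\xi\leq\omega_1$, build a chain of enlargements $\A_\xi$ and invariant $\A_\xi$-names $\dot F_\xi$ for an increasing chain of free filters. Begin with $\A$ and the cofinite filter. At successor stages use Proposition~\ref{step}. At a limit stage $\xi$, let $\A_\xi$ be the completion of $\bigcup_{\eta<\xi}\A_\eta$ from Fact~\ref{completion}; the measure on the union is strictly positive, so $\pi$ can be taken to be the inclusion. Let $\dot F_\xi$ name the filter generated by the union of the earlier filters. This is again an invariant name for a free filter.

Every element of $\A_{\omega_1}$ is the metric limit of a sequence from $\bigcup_{\xi<\omega_1}\A_\xi$. The sequence lies in a single $\A_\xi$ with $\xi<\omega_1$, and by metric completeness so does its limit. Hence, for any $\A_{\omega_1}$-name $\tau$ for a subset of $\omega$, there is $\xi<\omega_1$ such that $\A_\xi$ contains all the values $\|\check k\in\tau\|$ for $k\in\omega$. Then $\tau$ is forced to belong to the $\A_\xi$-extension, and so to be decided by $\dot F_{\xi+1}$. Thus $\dot F_{\omega_1}$ names an ultrafilter.
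\end{proof}

\section{Conclusion of the proof}
\label{conclusion}

Work in a model $V$ of ZFC, and let $\Gamma$ be the flip group. It is a directed union of finite subgroups, so it is amenable: an invariant mean is the limit of the averages over finite subgroups, along an ultrafilter which for each $\gamma$ concentrates on the subgroups containing $\gamma$.

Let $\A$ be the $\Gamma$-algebra of Definition~\ref{flips}, and let $c_{\alpha n}\in\A$ be the event that the entry at $\langle\alpha,n\rangle$ is $1$. A flip $\gamma$ sends $c_{\alpha n}$ to its complement if $\langle\alpha,n\rangle\in\gamma$, and fixes it otherwise. Use Proposition~\ref{ultrafilter} to find an enlargement $\B$ of $\A$ with an invariant name $\dot U$ for a nonprincipal ultrafilter on $\omega$. Put
\[
\B_n=\{b\in\B\colon\gamma b=b\text{ for all flips }\gamma\subset\omega_1\times n\}.
\]
Automorphisms preserve suprema, so these sets form a descending sequence of complete subalgebras of $\B_0=\B$. Let $G\subset\B$ be generic, and let $M_n$ and $M$ be as in Definition~\ref{model}. By Propositions~\ref{zf} and~\ref{dc}, $M$ satisfies ZF+DC.

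\begin{proposition}
$M$ satisfies BPI.
\end{proposition}

\begin{proof}
Let $U=\dot U/G$ and $n\in\omega$. If $x\in\B_n^\omega\cap V$, the flips $\gamma\subset\omega_1\times n$ fix the name $\dot x$. As $\dot U$ is invariant, they fix $\|\dot x\in\dot U\|$, so this value is in $\B_n$. Hence
\[
U\cap M_n=\{\dot x/(G\cap\B_n)\colon x\in\B_n^\omega\cap V\text{ and }\|\dot x\in\dot U\|\in G\cap\B_n\}\in M_n,
\]
and Proposition~\ref{bpi} applies.
\end{proof}

\noindent A Vitali set would allow the models $M_{n+1}$ to guess the bits at $\langle\alpha,n\rangle$ with only finitely many errors for each $\alpha$. The next proposition, proved in $V$, shows that most such guesses are no better than a coin toss.

\begin{proposition}
\label{guess}
Let $n\in\omega$, $q\in\B$, and $b_\alpha\in\B_{n+1}$ for $\alpha\in\omega_1$. For all but countably many $\alpha$, $\mu(q\wedge(b_\alpha\sd c_{\alpha n}))=\mu(q)/2$.
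\end{proposition}

\begin{proof}
Write $t_\alpha=b_\alpha\sd c_{\alpha n}$. If $\alpha\neq\beta$, the flip $\{\langle\alpha,n\rangle\}$ sends $t_\alpha$ to its complement and fixes $t_\beta$. It therefore sends $t_\alpha\sd t_\beta$ to its complement, so $\mu(t_\alpha\sd t_\beta)=1/2$. This means that the $\pm1$-valued functions $f_\alpha=1-2\chi_{t_\alpha}$ are orthonormal in $L^2(\B,\mu)$. By Bessel's inequality, only countably many of the inner products $\langle\chi_q,f_\alpha\rangle=\mu(q)-2\mu(q\wedge t_\alpha)$ are nonzero.
\end{proof}

\begin{proposition}
In $M$, no Vitali set exists.
\end{proposition}

\begin{proof}
Define $c\colon\omega_1\times\omega\to2$ by letting $c(\alpha,n)=1$ if and only if $c_{\alpha n}\in G$, and let $\dot c$ be its canonical name. Since $c_{\alpha k}\in\B_n$ for $k\geq n$, the restriction of $c$ to $\omega_1\times[n,\omega)$ belongs to $M_n$. In particular, each row $c(\alpha,\cdot)$ belongs to $M$.

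Suppose that $S$ is a Vitali set of $M$. Let $d\colon\omega_1\times\omega\to2$ be the function whose $\alpha$-th row is the element of $S$ equivalent to $c(\alpha,\cdot)$. For every $n$, $d$ is definable from $S$ and the restriction of $c$ to $\omega_1\times[n,\omega)$, so $d\in M_n$. Fix a name $\dot d$ and a condition $p\in G$ forcing that $\dot d$ belongs to all the models $M_n$ and that its rows are $\E$-equivalent to the corresponding rows of $\dot c$.

Return to $V$, and write $e_{\alpha n}=\|\dot d(\alpha,n)\neq\dot c(\alpha,n)\|$. For each $n$, choose a maximal antichain $A_n$ below $p$ such that every $q\in A_n$ forces $\dot d=\tau$ for some $\B_{n+1}$-name $\tau$. For such $q$ and $\tau$, the values $b_\alpha=\|\tau(\alpha,n)=1\|$ lie in $\B_{n+1}$, and $q\wedge e_{\alpha n}=q\wedge(b_\alpha\sd c_{\alpha n})$. By Proposition~\ref{guess}, $\mu(q\wedge e_{\alpha n})=\mu(q)/2$ for all but countably many $\alpha$.

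The antichains are countable, so a single $\alpha\in\omega_1$ satisfies this equality for all $n$ and all $q\in A_n$. Summing over $A_n$ gives $\mu(p\wedge e_{\alpha n})=\mu(p)/2$ for every $n$. Consequently,
\[
p\wedge\bigwedge_m\bigvee_{n\geq m}e_{\alpha n}
\]
has measure at least $\mu(p)/2>0$. This condition forces the $\alpha$-th rows of $\dot d$ and $\dot c$ to differ at infinitely many entries, contradicting the choice of $p$.
\end{proof}

\noindent Theorem~\ref{main} follows.

The model $M$ has no transversal $T$ of $\mathbb{R}/\mathbb{Q}$ either. Indeed, the injection $f(x)=\sum_nx(n)3^{-n}$ maps each $\E$-class into a single coset $t+\mathbb{Q}$ with $t\in T$. Selecting the point $x$ of the class for which $f(x)-t$ comes first in a fixed enumeration of $\mathbb{Q}$ would define a Vitali set.

\end{document}
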